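\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\e}{\varepsilon}
\newcommand{\opp}{\operatorname{i}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\con}{\La_\theta^{\mathsf{con}}}
\newcommand{\wh}{\widehat}
\newcommand{\dens}{\overline{\operatorname{d}}}

\begin{document}

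\title[A covering inequality for conformal measures]{A covering inequality and conformal measures for transverse subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim, Oh and Wang extended Sullivan's theorem on conformal measures to Zariski dense transverse subgroups of semisimple real algebraic groups. The dimension of a conformal measure dominates the growth indicator, the conical set is conull or null according as the Poincar\'e series diverges or converges, and in the divergent case the measure is unique. We give a short proof of the whole statement. It rests on one covering inequality, which bounds the Poincar\'e series of a subset of the group in terms of the measure of the union of its shadows. No second moment estimate, differentiation theorem or ergodic theorem is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a discrete group of isometries of the hyperbolic space $\mathbb H^n$, much of the behavior of a conformal measure is decided by a single series. The classical statement is due to Sullivan.

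\begin{theorem}[Sullivan \cite{Su}, see also \cite{Ro}]
Let $\nu$ be an $s$-dimensional conformal measure of a non-elementary discrete group $\Ga<\operatorname{SO}^\circ(n,1)$. Then $s$ is at least the critical exponent of $\Ga$. If $\sum_{\ga\in\Ga}e^{-sd(o,\ga o)}$ converges, the conical set is $\nu$-null. If it diverges, the conical set is $\nu$-conull, $s$ equals the critical exponent, and $\nu$ is the only conformal measure of dimension $s$.
\end{theorem}

Kim, Oh and Wang \cite[Theorem 1.4]{KOW} proved a higher rank version of this theorem for transverse subgroups. The purpose of this paper is to give an elementary and self-contained proof of their result.

We first fix notation. Throughout, $G$ denotes a connected semisimple real algebraic group, with Iwasawa decomposition $G=KAN$, Cartan decomposition $G=KA^+K$ and Cartan projection $\mu:G\to\fa^+=\log A^+$. We write $\Pi$ for the set of simple roots, $w_0\in K$ for a representative of the longest Weyl element, and $\opp=-\operatorname{Ad}_{w_0}$ for the opposition involution. Fix a non-empty set $\theta\subset\Pi$ and put $\Theta=\theta\cup\opp(\theta)$. Let $P_\theta\supset AN$ be the standard parabolic subgroup of type $\theta$, so that $P_\Pi$ is minimal, and set
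\[
\F_\theta=G/P_\theta,\qquad M_\theta=K\cap P_\theta,\qquad
\fa_\theta=\bigcap_{\alpha\in\Pi-\theta}\ker\alpha,\qquad \fa_\theta^+=\fa_\theta\cap\fa^+ .
\]
Let $p_\theta:\fa\to\fa_\theta$ be the orthogonal projection for the Killing form. We regard $\fa_\theta^*$ as the space of $p_\theta$-invariant linear forms on $\fa$. Put $\mu_\theta=p_\theta\circ\mu:G\to\fa_\theta^+$. For $g\in G$ and $y=kP_\theta$ with $k\in K$, put $\sigma_\theta(g,y)=p_\theta(\log a)$, where $a\in A$ is determined by $gk\in KaN$.

\begin{definition}
A discrete subgroup $\Ga<G$ is \emph{$\theta$-regular} if $\alpha(\mu(\ga_n))\to\infty$ for every $\alpha\in\theta$ and every sequence of distinct elements $\ga_n\in\Ga$. It is then $\Theta$-regular, because $\mu(\ga^{-1})=\opp(\mu(\ga))$. Its limit set $\La_\Theta\subset\F_\Theta$ consists of the limits of sequences $k_nP_\Theta$, where $k_n\in K$ and $\ga_n\in k_nA^+K$ are distinct elements of $\Ga$. A $\theta$-regular subgroup is \emph{$\theta$-transverse} if every pair of distinct points of $\La_\Theta$ is in general position, that is, has the form $(hP_\Theta,hw_0P_\Theta)$ with $h\in G$.
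\end{definition}

Let $\Ga$ be $\theta$-transverse and let $\psi\in\fa_\theta^*$. A Borel probability measure $\nu$ on $\F_\theta$ is \emph{$(\Ga,\psi)$-conformal} if
\begin{equation}\label{conf}
\nu(\ga E)=\int_E e^{-\psi(\sigma_\theta(\ga,y))}\,d\nu(y)
\quad\text{for all $\ga\in\Ga$ and all Borel sets $E$.}
\end{equation}
This is the condition of \cite{KOW}, whose Busemann map satisfies $\beta^\theta_y(e,\ga)=-\sigma_\theta(\ga^{-1},y)$. Nothing is assumed about the support of $\nu$.

The \emph{conical set} $\con$ consists of the points $gP_\theta$ for which some sequence $\ga_n^{-1}gm_na_n$ is bounded, with $m_n\in M_\theta$, $a_n\in A^+$ and distinct $\ga_n\in\Ga$. It is clearly $\Ga$-invariant.

Fix a norm $|\cdot|$ on $\fa_\theta$. The \emph{$\theta$-growth indicator} is given by $\psi_\Ga^\theta(0)=0$ and
\[
\psi_\Ga^\theta(u)=|u|\inf_{\cC\ni u}\tau_{\cC}\qquad(u\in\fa_\theta-\{0\}).
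\]
Here $\cC$ runs over open cones in $\fa_\theta$, and $\tau_\cC$ is the abscissa of convergence of $s\mapsto\sum_{\ga\in\Ga,\,\mu_\theta(\ga)\in\cC}e^{-s|\mu_\theta(\ga)|}$. The form $\psi$ is \emph{$(\Ga,\theta)$-proper} if $\{\ga\in\Ga:\psi(\mu_\theta(\ga))\le t\}$ is finite for all $t\in\R$. It is \emph{$(\Ga,\theta)$-critical} if $\psi\ge\psi_\Ga^\theta$, with equality at some point of $\fa_\theta^+-\{0\}$.

\subsection*{Main theorem}

\begin{theorem}[{\cite[Theorem 1.4]{KOW}}]\label{main}
Let $\nu$ be a $(\Ga,\psi)$-conformal measure on $\F_\theta$, where $\Ga<G$ is Zariski dense and $\theta$-transverse and $\psi\in\fa_\theta^*$.
\begin{enumerate}
\item If $\psi$ is $(\Ga,\theta)$-proper, then $\psi\ge\psi_\Ga^\theta$.
\item The series $\sum_{\ga\in\Ga}e^{-\psi(\mu_\theta(\ga))}$ diverges if and only if $\nu(\con)=1$, and it converges if and only if $\nu(\con)=0$.
\end{enumerate}
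When the series diverges, $\nu$ is the only $(\Ga,\psi)$-conformal measure on $\F_\theta$, and $\psi$ is $(\Ga,\theta)$-critical provided that it is $(\Ga,\theta)$-proper.
\end{theorem}

We also note in Proposition \ref{auto} that the properness hypothesis always holds. The results of \cite{KOW} on the Weyl chamber flow are separate theorems, which we neither use nor reprove.

\subsection*{The covering inequality}
To each $\ga\in\Ga$ we attach a shadow in $\F_\theta$. Given a finite set $X\subset\Ga$, a greedy choice produces a subset $J\subset X$ with disjoint shadows. Transversality shows that each element of $X$ factors as $\ga g$ with $\ga\in J$ and with bounded cancellation. Summing over these factorizations gives Proposition \ref{cover}, from which everything else is read off.

When $X$ is a shell $\{n\le\psi\circ\mu_\theta<n+1\}$, the inequality gives part (1). In the divergent case, it says that
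\[
\text{upper density of $X$}\ \le\ \text{const}\cdot\nu\big(\text{union of the shadows of $X$}\big)
\]
for every $X\subset\Ga$, where density is measured with the weights $e^{-\psi(\mu_\theta(\ga))}$. Taking $X$ cofinite shows that the conical set has positive measure. Two mutually singular conformal measures would let us cover $\Ga$, up to a finite set, by two sets of small density. This is impossible, and uniqueness follows.

\begin{remark}[Earlier work]\leavevmode
\begin{enumerate}
\item The proof in \cite{KOW} treats the assertions separately. Part (1) uses a multiplicity bound for shadows and the concavity of $\psi_\Ga^\theta$. Part (2) uses the Kochen--Stone lemma. Uniqueness is taken from Canary--Zhang--Zimmer \cite{CZZ}, who study symmetric $\theta$ and measures on the limit set by means of Hilbert geometries and the Hopf argument.
\item Blayac--Canary--Zhu--Zimmer \cite{BCZZ} replaced the Hilbert geometries by convergence group actions. They also use the Kochen--Stone lemma, and they prove uniqueness together with ergodicity. Kim--Zimmer \cite{KZ} gave a further axiomatic treatment.
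\item The closest predecessor of our method is Tukia's flow-free proof \cite{Tu} that divergence forces the conical set of a Kleinian group to have positive measure. It was extended to Gromov hyperbolic spaces in \cite[Section 3]{MYJ}, where uniqueness is then obtained from a density point theorem. Proposition \ref{cover} is in the spirit of Tukia's argument, and its greedy selection is Vitali's (compare \cite[Lemma 3.2]{KZ}). To our knowledge, the inequality in this form is new, and so is the resulting proof of uniqueness, which makes no use of conical points.
\item Shadows defined by operator norms, and the shadow lemma for them, go back to Quint \cite{Qu}. Taking limits of normalized matrices is an idea of Furstenberg. Lemma \ref{kernel} is a linear form of the convergence property of transverse groups \cite{KLP}. Proposition \ref{mult} plays the role of \cite[Lemma 6.3]{KOW}, and the comparison with cones in section \ref{dim} follows \cite[Lemma 3.1.3]{Qu2}. We prove all of these in the form needed.
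\end{enumerate}
\end{remark}

\subsection*{Organization}
\begin{itemize}
\item Section \ref{lin} turns transversality into a statement about rank one matrices.
\item Section \ref{shad} establishes the properties of shadows.
\item Section \ref{cov} proves the covering inequality.
\item Section \ref{dim} compares $\psi$ with the growth indicator.
\item Section \ref{div} proves the dichotomy and uniqueness, and completes the proof of Theorem \ref{main}.
\end{itemize}

\section{Limits of normalized matrices}\label{lin}

From now on, $\Ga<G$ is a Zariski dense $\theta$-transverse subgroup, $\psi\in\fa_\theta^*$ is fixed, and conformal means $(\Ga,\psi)$-conformal. We write
\[
\ell(g)=\psi(\mu_\theta(g))\qquad(g\in G).
\]
Let $P_\theta^-=w_0P_{\opp(\theta)}w_0^{-1}$ be the parabolic subgroup opposite to $P_\theta$, and let $N_\theta^-$ be its unipotent radical. Recall that $P_\theta^-P_\theta=N_\Pi^-P_\theta=N_\theta^-P_\theta$, and that $u\mapsto uP_\theta$ is a homeomorphism of $N_\theta^-$ onto an open subset of $\F_\theta$. Apart from such standard structure theory, we quote only the following result.

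\begin{theorem}[{Tits \cite{Ti}; see \cite[Lemmas 6.32, 6.33]{BQ}, \cite[Section 3]{GGKW}}]\label{tits}
For each $\alpha\in\Pi$, there is an irreducible real algebraic representation $V_\alpha$ of $G$, with an inner product for which $K$ acts orthogonally and $A$ acts symmetrically, such that:
\begin{enumerate}
\item the highest restricted weight $\chi_\alpha$ is a positive multiple of the fundamental weight of $\alpha$; in particular $\{\chi_\alpha:\alpha\in\theta\}$ is a basis of $\fa_\theta^*$;
\item the weight space of $\chi_\alpha$ is a line $\R v_\alpha$, whose stabilizer is $P_{\{\alpha\}}$;
\item every other weight is $\chi_\alpha-\alpha$ minus a non-negative combination of simple roots.
\end{enumerate}
\end{theorem}

Normalize $\|v_\alpha\|=1$. Let $\|g\|_\alpha$ be the operator norm of $g$ on $V_\alpha$. For $\alpha\in\theta$ and $y=kP_\theta$ with $k\in K$, let $\|gy\|_\alpha=\|gkv_\alpha\|$. The Cartan and Iwasawa decompositions give
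\begin{equation}\label{dict}
\log\|g\|_\alpha=\chi_\alpha(\mu_\theta(g)),\qquad
\log\|gy\|_\alpha=\chi_\alpha(\sigma_\theta(g,y)).
\end{equation}

Put $v=\bigotimes_{\alpha\in\theta}v_\alpha$, and let $V\subset\bigotimes_{\alpha\in\theta}V_\alpha$ be the span of $Gv$. The stabilizer of $\R v$ is $P_\theta$. We therefore identify $\F_\theta$ with the $G$-orbit of $\R v$ in $\mathbb P(V)$; in particular $\dim V\ge2$. For $T\in\End(V)$ and $y\in\F_\theta$, let $\|T\|$ be the operator norm, and let $\|Ty\|$ be the length of the image of a unit vector of the line $y$. Then
\begin{equation}\label{prod}
\|g\|=\prod_{\alpha\in\theta}\|g\|_\alpha,\qquad \|gy\|=\prod_{\alpha\in\theta}\|gy\|_\alpha .
\end{equation}
We write $\wh g=g/\|g\|\in\End(V)$, and $\pi$ for the orthogonal projection onto $\R v$. Theorem \ref{tits}(3) gives
\begin{equation}\label{gap}
\|\wh a-\pi\|\le e^{-\min_{\alpha\in\theta}\alpha(\log a)}\qquad(a\in A^+).
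\end{equation}
We will also use that
\begin{equation}\label{cell}
\langle gv,v\rangle\ne0\quad\Longleftrightarrow\quad g\in P_\theta^-P_\theta .
\end{equation}
To see this, use the Bruhat decomposition to write $g=uwp$, with $u\in N_\Pi^-$, $w\in K$ normalizing $A$, and $p\in P_\Pi$. Since $u$ lowers weights, $\langle gv,v\rangle$ is a non-zero multiple of $\langle wv,v\rangle$. As $wv$ is a weight vector, this is non-zero exactly when $w\in P_\theta$, that is, when $g\in N_\Pi^-P_\theta$.

The next lemma lets us control $\ell$, whatever the form $\psi$, with the single norm on $V$. Write $\psi=\sum_{\alpha\in\theta}c_\alpha\chi_\alpha$ and put $\kappa=\max_\alpha|c_\alpha|$.

\begin{lemma}\label{comp}
Let $g,h\in G$, $y\in\F_\theta$ and $R\ge1$.
\begin{enumerate}
\item If $\|g\|\|h\|\le R\|gh\|$, then $|\ell(gh)-\ell(g)-\ell(h)|\le\kappa\log R$.
\item If $\|g\|\le R\|gy\|$, then $|\psi(\sigma_\theta(g,y))-\ell(g)|\le\kappa\log R$.
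\end{enumerate}
\end{lemma}

\begin{proof}
Put $d_\alpha=\log(\|g\|_\alpha\|h\|_\alpha/\|gh\|_\alpha)$ in case (1), and $d_\alpha=\log(\|g\|_\alpha/\|gy\|_\alpha)$ in case (2). These numbers are non-negative, and their sum is at most $\log R$ by \eqref{prod}. By \eqref{dict}, the quantity to be bounded is $|\sum_\alpha c_\alpha d_\alpha|$.
\end{proof}

\subsection*{Rank one limits}
Every sequence of distinct elements of $\Ga$ has a subsequence $\ga_n=k_na_nk_n'\in KA^+K$ with $k_n\to k$ and $k_n'\to k'$. Then
\[
\ga_n^{-1}=(k_n'^{-1}w_0)\,(w_0^{-1}a_n^{-1}w_0)\,(w_0^{-1}k_n^{-1})
\]
is also a Cartan decomposition. By regularity and \eqref{gap},
\begin{equation}\label{limits}
\wh{\ga_n}\to k\pi k',\qquad \wh{\ga_n^{-1}}\to k'^{-1}w_0\,\pi\,w_0^{-1}k^{-1},
\end{equation}
and both $kP_\Theta$ and $k'^{-1}w_0P_\Theta$ belong to $\La_\Theta$.

In particular, every limit of $\wh{\ga_n}$ along distinct elements has rank one. Since $G$ acts on $V$ with determinant one, $\det\wh{\ga_n}=\|\ga_n\|^{-\dim V}$, and so $\|\ga_n\|\to\infty$. Hence the sets
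\[
\Ga_t=\{\ga\in\Ga:\|\ga\|\le t\}
\]
are finite. The general position hypothesis is used only in the following lemma.

\begin{lemma}\label{kernel}
Let $\ga_n,g_n\in\Ga$ satisfy $\wh{\ga_n}\to S$, $\wh{g_n}\to T$ and $\wh{g_n^{-1}}\to T'$. If $ST=0$, then $\ker S=\ker T'$.
\end{lemma}

\begin{proof}
Both $S$ and $T$ have norm one, so neither is invertible. Hence neither sequence has a constant subsequence. After passing to a subsequence, \eqref{limits} gives $k,k',q,q'\in K$ with
\[
S=k\pi k',\qquad T=q\pi q',\qquad T'=q'^{-1}w_0\,\pi\,w_0^{-1}q^{-1},
\]
and with $qP_\Theta$ and $k'^{-1}w_0P_\Theta$ in $\La_\Theta$.

If these two points were in general position, we would have $k'q\in P_\Theta^-P_\Theta\subset P_\theta^-P_\theta$. Then $ST=\langle k'qv,v\rangle\,k\pi q'\neq0$ by \eqref{cell}. So the two points coincide, that is, $q\in k'^{-1}w_0M_\Theta$. Since $\Theta=\opp(\Theta)$, we have $w_0M_\Theta w_0=M_\Theta$, and this group preserves $v^\perp$. Therefore
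\[
\ker T'=qw_0v^\perp=k'^{-1}v^\perp=\ker S.\qedhere
\]
\end{proof}

\section{Shadows and the conical set}\label{shad}

For $\ga\in\Ga$, $X\subset\Ga$ and $R\ge1$, define the \emph{shadows}
\[
O_R(\ga)=\ga\,\{y\in\F_\theta:\|\wh\ga\,y\|\ge1/R\},\qquad O_R(X)=\bigcup_{\ga\in X}O_R(\ga).
\]
Each $O_R(\ga)$ is compact.

\begin{lemma}[Shadow lemma]\label{shadow}
Let $\nu$ be a conformal measure. There is $\e>0$ such that, for all $R\ge1/\e$ and $\ga\in\Ga$,
\[
\e R^{-\kappa}e^{-\ell(\ga)}\le\nu(O_R(\ga))\le R^\kappa e^{-\ell(\ga)}.
\]
\end{lemma}

\begin{proof}
The span of the lines in $\supp\nu$ is $\Ga$-invariant. By Zariski density it is $G$-invariant, so it equals $V$. Thus $T\mapsto\int\|Ty\|\,d\nu(y)$ is a norm on $\End(V)$, and it is at least $2\e\|T\|$ for some $\e>0$. Since $\|\wh\ga\,y\|\le1$, it follows that $\nu\{y:\|\wh\ga\,y\|\ge\e\}\ge\e$. Hence $\e\le\nu(\ga^{-1}O_R(\ga))\le1$ for $R\ge1/\e$. Now apply \eqref{conf} to $E=\ga^{-1}O_R(\ga)$ and use Lemma \ref{comp}(2).
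\end{proof}

We call $R\ge 1/\e$ \emph{large for $\nu$}. Fix a metric defining the topology of $\F_\theta$.

\begin{lemma}\label{shrink}
For each $R\ge1$, the diameter of $O_R(\ga)$ tends to $0$ as $\ga$ leaves every finite subset of $\Ga$.
\end{lemma}

\begin{proof}
By compactness, it suffices to consider distinct $\ga_n$ such that $\wh{\ga_n}$ converges to some $S$, necessarily of rank one. Let $x_n\in O_R(\ga_n)$. Every accumulation point $y$ of $\ga_n^{-1}x_n$ satisfies $\|Sy\|\ge1/R$. Hence $x_n$ converges to the image of $S$, which does not depend on the choice of $x_n$.
\end{proof}

The next proposition says that there is only bounded cancellation between elements whose shadows meet.

\begin{proposition}\label{mult}
For each $R\ge1$, there is $C\ge1$ with the following property. If $\ga,g\in\Ga$ satisfy $\|\ga\|\le\|\ga g\|$ and $O_R(\ga)\cap O_R(\ga g)\ne\emptyset$, then
\[
\|\ga\|\,\|g\|\le C\|\ga g\|.
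\]
\end{proposition}

\begin{proof}
Otherwise there are $\ga_n$, $g_n$ and $\ga_n'=\ga_ng_n$ with $\|\ga_n\|\le\|\ga_n'\|$ and $\wh{\ga_n}\wh{g_n}\to0$, together with points $x_n\in O_R(\ga_n)\cap O_R(\ga_n')$. As $\|\wh{\ga_n}\wh{g_n}\|\ge1/\|g_n\|$, the sequence $g_n$ leaves every finite set. So does $g_n^{-1}$, and therefore
\[
\big\|\wh{\ga_n'}\,\wh{g_n^{-1}}\big\|=\frac{\|\ga_n\|}{\|\ga_n'\|\,\|g_n^{-1}\|}\le\frac1{\|g_n^{-1}\|}\to0 .
\]
Put $y_n=\ga_n^{-1}x_n$ and $y_n'=\ga_n'^{-1}x_n$. Pass to a subsequence along which
\[
\wh{\ga_n}\to S,\quad \wh{\ga_n'}\to S',\quad \wh{g_n}\to T,\quad \wh{g_n^{-1}}\to T',\quad y_n\to y,\quad y_n'\to y'.
\]
Then $ST=0$ and $S'T'=0$, while $\|Sy\|\ge1/R$ and $\|S'y'\|\ge1/R$.

Lemma \ref{kernel}, applied to $\ga_n'$ and $g_n^{-1}$, gives $\ker S'=\ker T$. So $T$ does not vanish on $y'$, and $y_n=g_ny_n'$ converges to the line $Ty'$. Thus $y=Ty'$. Since $ST=0$, we get $\|Sy\|=0$, a contradiction.
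\end{proof}

It remains to check that these shadows detect the conical set.

\begin{lemma}\label{conical}
A point $x\in\F_\theta$ lies in $\con$ if and only if, for some $R\ge 1$, it lies in $O_R(\ga)$ for infinitely many $\ga\in\Ga$. In particular, $\con$ is a Borel set.
\end{lemma}

\begin{proof}
Suppose that $x=gP_\theta$ and that $h_n=\ga_n^{-1}gm_na_n$ is bounded, with $m_n\in M_\theta$, $a_n\in A^+$ and distinct $\ga_n\in\Ga$. The line $\ga_n^{-1}x$ is spanned by $h_nv$, which has bounded length. Moreover
\[
\|\ga_nh_nv\|=\|a_n\|\,\|gv\|\qquad\text{and}\qquad\|\ga_n\|\le\|g\|\,\|a_n\|\,\|h_n^{-1}\|.
\]
Hence $x\in O_R(\ga_n)$ for some $R$ and all $n$.

Conversely, let $x\in O_R(\ga_n)$ for distinct $\ga_n=k_na_nk_n'\in KA^+K$. We may assume that $z_n=k_n'\ga_n^{-1}x$ converges to some $z$. Since $\|\wh{a_n}z_n\|\ge1/R$, \eqref{gap} gives $\|\pi z\|\ge1/R$. By \eqref{cell}, for large $n$ we can write $z_n=u_nP_\theta$ with $u_n\in N_\theta^-$ bounded. Then $x=h_nP_\theta$, where $h_n=k_n(a_nu_na_n^{-1})$ is bounded because $a_n\in A^+$. Write $h_n=q_np_n$ with $q_n\in K$ and $p_n\in AN$ bounded. Then
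\[
\ga_n^{-1}q_na_n=k_n'^{-1}\,u_n\,(a_n^{-1}p_n^{-1}a_n)
\]
is bounded, again because $a_n\in A^+$. All the $q_n$ satisfy $q_nP_\theta=x$, so they lie in one coset $qM_\theta$. Hence $x=qP_\theta\in\con$.
\end{proof}

\section{The covering inequality}\label{cov}

In this section we fix a conformal measure $\nu$, a number $R$ which is large for $\nu$, and the constant $C=C(R)$ of Proposition \ref{mult}. For $X\subset\Ga$, put
\begin{gather*}
\cP(X)=\sum_{\ga\in X}e^{-\ell(\ga)},\\
X^*=\{g\in\Ga:\ \ga g\in X\text{ and }\|\ga\|\|g\|\le C\|\ga g\|\text{ for some }\ga\in X\}.
\end{gather*}

\begin{proposition}[Covering inequality]\label{cover}
There is $D>0$ such that every finite set $X\subset\Ga$ satisfies
\[
\cP(X)\le D\,\nu(O_R(X))\,\cP(X^*).
\]
\end{proposition}

\begin{proof}
Go through $X$ in order of non-decreasing norm, and keep an element if its shadow misses the shadows of all elements kept before it. The set $J$ of kept elements has disjoint shadows, so Lemma \ref{shadow} gives
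\[
\cP(J)\le\e^{-1}R^\kappa\,\nu(O_R(X)).
\]
The shadow of each $\ga'\in X$ meets the shadow of some $\ga\in J$ with $\|\ga\|\le\|\ga'\|$, possibly $\ga=\ga'$. Write $\ga'=\ga g$. By Proposition \ref{mult} we have $\|\ga\|\|g\|\le C\|\ga g\|$. Thus $g\in X^*$, and $e^{-\ell(\ga')}\le C^\kappa e^{-\ell(\ga)}e^{-\ell(g)}$ by Lemma \ref{comp}(1). The pair $(\ga,g)$ determines $\ga'$, so summing gives $\cP(X)\le C^\kappa\,\cP(J)\,\cP(X^*)$.
\end{proof}

When $\cP(\Ga)=\infty$, define the \emph{upper density} of $X\subset\Ga$ by
\[
\dens(X)=\limsup_{t\to\infty}\frac{\cP(X\cap\Ga_t)}{\cP(\Ga_t)}.
\]
It is finitely subadditive, and it equals $1$ on cofinite sets.

\begin{corollary}\label{density}
If $\cP(\Ga)=\infty$, then $\dens(X)\le D\,\nu(O_R(X))$ for every $X\subset\Ga$.
\end{corollary}

\begin{proof}
Let $Y=\{\ga\in X:C<\|\ga\|\le t\}$. Each $g\in Y^*$ satisfies $\|g\|\le C\|\ga g\|/\|\ga\|\le t$ for some $\ga\in Y$, so $Y^*\subset\Ga_t$. By Proposition \ref{cover},
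\[
\cP(X\cap\Ga_t)\le\cP(\Ga_C)+D\,\nu(O_R(X))\,\cP(\Ga_t).
\]
Divide by $\cP(\Ga_t)$ and let $t\to\infty$.
\end{proof}

\section{Comparison with the growth indicator}\label{dim}

\begin{theorem}\label{growth}
Suppose that a conformal measure exists and that $\psi$ is $(\Ga,\theta)$-proper. Then $\sum_{\ga\in\Ga}e^{-s\ell(\ga)}<\infty$ for all $s>1$, and $\psi\ge\psi_\Ga^\theta$. If moreover $\cP(\Ga)=\infty$, then $\psi$ is $(\Ga,\theta)$-critical.
\end{theorem}

\begin{proof}
For $n\in\mathbb Z$, let $X_n=\{\ga\in\Ga:n\le\ell(\ga)<n+1\}$. By properness, these sets are finite, and they are empty for all sufficiently negative $n$. By Lemma \ref{comp}(1), every $X_n^*$ lies in the finite set $\{g\in\Ga:\ell(g)\le1+\kappa\log C\}$. Proposition \ref{cover} therefore bounds $\cP(X_n)$ independently of $n$. So for $s>1$,
\[
\sum_{\ga\in\Ga}e^{-s\ell(\ga)}\le\sum_ne^{-(s-1)n}\,\cP(X_n)<\infty .
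\]

Let $u\in\fa_\theta$ be a unit vector and let $t>\psi(u)$. The open cone $\cC=\{u'\in\fa_\theta:\psi(u')<t|u'|\}$ contains $u$. If $\mu_\theta(\ga)\in\cC$ and $s>1$, then $e^{-st|\mu_\theta(\ga)|}\le e^{-s\ell(\ga)}$. Hence $\psi_\Ga^\theta(u)\le\tau_\cC\le st$. Letting $s\to1$ and $t\to\psi(u)$ gives $\psi_\Ga^\theta(u)\le\psi(u)$. By homogeneity, $\psi\ge\psi_\Ga^\theta$.

Finally, suppose that $\psi$ is not critical. For each unit vector $u\in\fa_\theta^+$, there are then an open cone $\cC\ni u$ and a number $t$ with $\tau_\cC<t<\psi(u)$. After shrinking $\cC$, we have $\psi(u')>t|u'|$ for all $u'\in\cC$, and so
\[
\sum_{\mu_\theta(\ga)\in\cC}e^{-\ell(\ga)}\le\sum_{\mu_\theta(\ga)\in\cC}e^{-t|\mu_\theta(\ga)|}<\infty .
\]
Finitely many such cones cover $\fa_\theta^+-\{0\}$. The elements with $\mu_\theta(\ga)=0$ lie in the finite set $\Ga_1$. Hence $\cP(\Ga)<\infty$.
\end{proof}

\section{Divergence, conical points and uniqueness}\label{div}

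\begin{theorem}\label{dich}
Let $\nu$ be a conformal measure. If $\cP(\Ga)<\infty$, then $\nu(\con)=0$. If $\cP(\Ga)=\infty$, then $\nu(\con)=1$.
\end{theorem}

\begin{proof}
If $\cP(\Ga)<\infty$, then $\sum_\ga\nu(O_R(\ga))<\infty$ for all large $R$, by Lemma \ref{shadow}. So almost every point lies in only finitely many of the sets $O_R(\ga)$. As shadows increase with $R$, Lemma \ref{conical} gives $\nu(\con)=0$.

Suppose that $\cP(\Ga)=\infty$, and let $R$ be large for $\nu$. Corollary \ref{density} gives $\nu(O_R(\Ga-\Ga_t))\ge1/D$ for every $t$. These sets decrease as $t\to\infty$, and their intersection lies in $\con$ by Lemma \ref{conical}. Thus every conformal measure gives positive mass to $\con$. If $\nu(\con)<1$, the normalized restriction of $\nu$ to the $\Ga$-invariant set $\F_\theta-\con$ would be a conformal measure violating this.
\end{proof}

\begin{theorem}\label{unique}
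If $\cP(\Ga)=\infty$, there is at most one conformal measure on $\F_\theta$.
\end{theorem}

\begin{proof}
Suppose that there are two. Their difference is a non-zero signed measure of total mass zero which satisfies \eqref{conf}. The integrand in \eqref{conf} is positive, so by uniqueness of the Jordan decomposition, the positive and negative parts also satisfy \eqref{conf}. Normalizing them gives mutually singular conformal measures $\nu_1$ and $\nu_2$.

Choose $R$ large for both, and choose $D$ so that Corollary \ref{density} holds for both. By singularity and outer regularity, there is an open cover $\F_\theta=U_1\cup U_2$ with $\nu_i(U_i)<1/(2D)$ for $i=1,2$. Put
\[
X_i=\{\ga\in\Ga:O_R(\ga)\subset U_i\}.
\]
The cover has a positive Lebesgue number, so $X_1\cup X_2$ is cofinite by Lemma \ref{shrink}. Hence
\[
1\le\dens(X_1)+\dens(X_2)\le D\,\nu_1(U_1)+D\,\nu_2(U_2)<1,
\]
which is absurd.
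\end{proof}

\subsection*{Proof of Theorem \ref{main}}
Part (1) and the criticality of $\psi$ are contained in Theorem \ref{growth}. The two cases of Theorem \ref{dich} are exhaustive and have incompatible conclusions, which gives both equivalences in (2). Uniqueness is Theorem \ref{unique}.
\qed

\subsection*{Properness is automatic}
The following complement is not needed above. For Anosov subgroups it is \cite[Lemma 13.5]{KOW}.

\begin{proposition}\label{auto}
If a conformal measure $\nu$ exists, then $\psi$ is $(\Ga,\theta)$-proper.
\end{proposition}

\begin{proof}
It suffices to show that any sequence of distinct $\ga_n\in\Ga$ has a subsequence along which $\ell(\ga_n)\to\infty$. By \eqref{limits}, we may assume that $\wh{\ga_n}\to S$, where $S$ has rank one and image $x\in\F_\theta$. We may also assume that $\ga_n^{-1}x\to z$.

Let $y\in\supp\nu$. The conditions $gy\subset\ker S$ and $gy=z$ define proper Zariski closed subsets of the irreducible variety $G$, so some element of $\Ga$ avoids both. Hence some point of $\supp\nu$ has a compact neighborhood $E$ which misses $z$ and $\mathbb P(\ker S)$.

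For some $R$ and all large $n$, we then have $\ga_nE\subset O_R(\ga_n)$ and $x\notin\ga_nE$. The sets $\ga_nE$ converge uniformly to $x$ without containing it, so $\nu(\ga_nE)\to0$. On the other hand, \eqref{conf} and Lemma \ref{comp}(2) give $\nu(\ga_nE)\ge R^{-\kappa}e^{-\ell(\ga_n)}\nu(E)$, and $\nu(E)>0$. Therefore $\ell(\ga_n)\to\infty$.
\end{proof}

\end{document}
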